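\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{On the Degrees of the Kauffman Polynomial of a Knot\\ and the Skein Polynomial of its Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kidwell and Stoimenow asked whether $\max\deg_z P_{W(K)}-1=2\max\deg_x F_K$ holds for every Whitehead double $W(K)$ of a nontrivial knot $K$, where $P$ is the skein polynomial and $F$ the Kauffman polynomial. Gruber extended the question to links and confirmed it for algebraic alternating links. Carmi recently confirmed it for prime alternating knots. We prove that the relation holds for all algebraic links, alternating or not, and that it is false in general. For an explicit knot with a $35$-crossing diagram, the two sides are $54$ and $52$. Moreover, their difference takes every even integer value on infinitely many prime knots, so the relation fails as an inequality in either direction, even up to an additive constant.
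\end{abstract}

\section{Preliminaries.}

We first fix the notation and state the facts about quantum invariants that will be used.

\subsection{Link Polynomials.}

As in \cite{Gru}, all polynomials equal $1$ on the empty link. The skein polynomial satisfies $v^{-1}P_+-vP_-=zP_0$, and a circle has the value $\delta=(v^{-1}-v)/z$. The framed Kauffman polynomial satisfies $L_++L_-=x(L_0+L_\infty)$, a positive kink contributes a factor $a$, and a circle has the value $(a+a^{-1})/x-1$. It differs from $F$ by a power of $a$. The \emph{Rudolph polynomial} \cite{Rud} of a framed link $K$ with $|K|$ components is
\[
\{K\}=\sum_{K'\subseteq K}(-1)^{|K|-|K'|}P_{\partial A(K')},
\]
where $A(K')$ is the annular surface given by the framed sublink $K'$. A positive kink multiplies it by $v^{-2}$. Diagrams carry the blackboard framing.

To treat both polynomials together, put
\[
a=v^{-2},\qquad z=q^{1/2}-q^{-1/2},\qquad x=q+q^{-1},\qquad h=q^{-1}.
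\]
We write $\deg$ for the degree of a rational function in $q$ over $\mathbb C(v)$, and $O(q^k)$ for a function of degree at most $k$. The notation $f\sim g$ means $f/g=1+O(h)$. Thus $\deg L_K=\max\deg_xF_K$ and $2\deg\{K\}=\max\deg_z\{K\}$, for any framing. The skein relation at the clasp of a Whitehead double gives, as in \cite{Gru},
\begin{equation}\label{eq:clasp}
\max\deg_zP_{W(K)}-1=2\deg\{K\}\qquad\text{if }\deg\{K\}>0.
\end{equation}

We speak of the \emph{Kauffman case} and the \emph{Rudolph case}. A statement naming neither applies to both. Let $b=a+a^{-1}$ in the first case and $b=a-2+a^{-1}$ in the second. In both, a circle has a value $d=-1+bh+O(h^2)$, and taking the mirror image inverts $v$ and $a$.

\subsection{Coloured Invariants.}

Both polynomials come from quantum groups of arbitrarily large rank, whose tensor products decompose as in the classical theory. For a partition $\lambda$, let $\lambda'$ be its transpose and $c(\lambda)$ the sum of the contents $k-j$ of its boxes $(j,k)$. Let $\ell_{jk}$ be the hook length of such a box.

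In the Rudolph case the colours are the mixed tensor modules $[\lambda;\mu]$ of the general linear group with $|\lambda|=|\mu|$. We abbreviate $[\lambda;\lambda]$ to $\lambda$. Since $V\otimes V^*$ is the sum of the trivial module and the adjoint module $(1)$, the polynomial $\{K\}$ is the invariant of $K$ coloured by $(1)$. The twists and quantum dimensions are \cite{HM,Koi}
\begin{gather*}
\theta_{[\lambda;\mu]}=a^{|\lambda|}q^{c(\lambda)+c(\mu)},\qquad
d_{[\lambda;\mu]}=\sum_\zeta(-1)^{|\zeta|}s_{\lambda/\zeta}\,s_{\mu/\zeta'},\\
\text{where Schur functions are evaluated by}\quad
s_\lambda=\prod_{(j,k)\in\lambda}\frac{v^{-1}q^{(k-j)/2}-vq^{(j-k)/2}}{q^{\ell_{jk}/2}-q^{-\ell_{jk}/2}}.
\end{gather*}
Here $\deg s_\lambda\le-\frac12$ for nonempty $\lambda$. Hence $d_{[\lambda;\mu]}\sim(-1)^{|\lambda|}$ if $\mu=\lambda'$, and $d_{[\lambda;\mu]}=O(h)$ otherwise.

In the Kauffman case put $\alpha=-\ii a$ and $r=\ii q$. By the interchange formula \cite{Lic}, for a diagram $D$ of writhe $w$, the polynomial $L_D$ is $(-1)^{|D|}\ii^{w}$ times the Dubrovnik polynomial of $D$ at $(\alpha,r-r^{-1})$. The latter is the invariant for the colour $(1)$ of the orthogonal group. The colours are partitions, with twists $\theta_\lambda=\alpha^{|\lambda|}r^{2c(\lambda)}$. Let $d_\lambda$ be $(-1)^{|\lambda|}$ times the quantum dimension. Wenzl's formula \cite{Wen} reads
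\[
d_\lambda=(-1)^{|\lambda|}\prod_{(j,k)\in\lambda}\left(\mathbf 1_{j=k}+\frac{\alpha r^{n_{jk}}-\alpha^{-1}r^{-n_{jk}}}{r^{\ell_{jk}}-r^{-\ell_{jk}}}\right),
\]
where $n_{jk}$ equals $\lambda_j+\lambda_k-j-k+1$ for $j<k$, equals $\lambda_j-\lambda_j'$ for $j=k$, and equals $-\lambda_j'-\lambda_k'+j+k-1$ for $j>k$.

These formulas give the following leading terms of $d_\lambda$.
\begin{equation}\label{eq:dims}
\begin{array}{l|ccccc}
\lambda&(n),\ n\ge2&(1,1)&(2,1)&(3,3)&(6,6)\\\hline
\text{Kauffman}&-ba^{n-2}h^{n-1}&-bh&1&-ba^{-1}h^2&b^2a^4h^{14}\\
\text{Rudolph}&-ba^{n-2}h^{n-1}&-bh&-1&ba^{-1}h^2&b^2a^4h^{14}
\end{array}
\end{equation}

The closure of a $3$-braid $\beta$ has the polynomial $\sum_\nu d_\nu\tr_\nu(\beta)$, where $\tr_\nu$ is the trace on the multiplicity space of $\nu$ in $(1)^{\otimes3}$. In the Kauffman case each generator acts here by $-\ii$ times the braiding. The full twist $\Delta^2$ acts by a scalar $\Theta_\nu$, equal to $-\theta_\nu/\alpha^3$ in the Kauffman case and to $\theta_\nu/a^3$ in the Rudolph case.

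Finally, let $I_\lambda(J)$ be the $\lambda$-coloured invariant of a knot $J$ with framing $0$, divided by its value on the unknot. If $J'$ is the $(p,n)$-cable of $J$, on $p$ strands, then the Rosso--Jones formula \cite{RJ,Mor} (see also \cite{CC,CE}) states
\begin{equation}\label{eq:RJ}
d_\lambda I_\lambda(J')=\theta_\lambda^{-pn}\sum_\nu m_\nu\,\theta_\nu^{n/p}\,d_\nu I_\nu(J),
\end{equation}
where $\sum m_\nu\nu$ is the image of $\lambda$ under the $p$-th Adams operation. In the Kauffman case we use it only for even $|\lambda|$, so that the sign in $d_\nu$ plays no role.

\section{Problem Statement and Results.}

The following was posed as a question in \cite{KS}, where it was checked for prime knots with at most $11$ crossings. It also appears in the problem list \cite{Oht}.

\begin{conj}[Kidwell, Stoimenow]\label{conj:KS}
Every Whitehead double of a nontrivial knot $K$ satisfies $\max\deg_zP_{W(K)}-1=2\max\deg_xF_K$.
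\end{conj}

Rudolph \cite{Rud} proved that $\{K\}\equiv L_K(v^{-2},z^2)$ modulo $2$. This led Gruber \cite{Gru} to a version for links.

\begin{conj}[Gruber]\label{conj:G}
Every link $K$ satisfies $\max\deg_z\{K\}=2\max\deg_xF_K$.
\end{conj}

Earlier work has concentrated on alternating knots. Tripp \cite{Tri} treated $(2,n)$-torus knots, Nakamura \cite{Nak} rational knots, and Brittenham and Jensen \cite{BJ} alternating pretzel knots. Gruber proved Conjecture~\ref{conj:G} for algebraic alternating links and showed that it is preserved under composition. Jang and Lee \cite{JL} added the alternating $3$-braid knots. The strongest result is due to Carmi \cite{Car}, who computed the top coefficient for the double of an alternating diagram and deduced Conjecture~\ref{conj:KS} for all prime alternating knots. These proofs depend on Morton's bound being attained by a doubled diagram, which already fails for the standard diagram of the $(3,4)$-torus knot \cite{Nak}.

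Our first result removes the hypothesis ``alternating'' from Gruber's theorem. The word \emph{algebraic} is meant in the sense of Conway \cite{Con}, that is, arborescent.

\begin{thm}\label{thm:alg}
Conjecture~\ref{conj:G} holds for all algebraic links, and Conjecture~\ref{conj:KS} holds for all nontrivial algebraic knots.
\end{thm}

In general, however, both conjectures are false.

\begin{thm}\label{thm:example}
The knot $K_0$ defined by the $35$-crossing diagram \eqref{eq:K0} has $\max\deg_xF_{K_0}=26$, while $\max\deg_z\{K_0\}=\max\deg_zP_{W(K_0)}-1=54$ for each of its Whitehead doubles.
\end{thm}

\begin{thm}\label{thm:all}
For every integer $k$ there are infinitely many prime knots $K$ all of whose Whitehead doubles satisfy
\[
\max\deg_zP_{W(K)}-1=\max\deg_z\{K\}=2\max\deg_xF_K+2k.
\]
\end{thm}

We compare the eigenvalues of a tangle in the two cases. Mironov and Morozov \cite{MM} used the same six eigenvalues to compute adjoint invariants of arborescent knots, with a rotation matrix obtained from their eigenvalue conjecture. The next section derives what we need about that matrix directly.

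\section{Sum and Rotation of Tangles.}

Our tangles have two ends on the left and two on the right. We write their horizontal sum as a product. Let $1$ be the pair of horizontal arcs, $E$ the pair of vertical arcs, and $\sigma$ the positive braid generator. Let $\rho T$ be the rotation of $T$ by a quarter turn, and $\overline T$ the result of switching all its crossings. Then $\rho1=E$ and $\rho\sigma=\sigma^{-1}$. The numerator closure of $T$ is $T^N$, and $\val T$ denotes its polynomial.

A tangle acts on $(1)\otimes(1)$. In the Kauffman case this module is $(2)+(1,1)+\emptyset$. In the Rudolph case it also contains a symmetric and an antisymmetric copy of $(1)$, and the antisymmetric summands $[2;11]$ and $[11;2]$. We call the eigenspaces of $\sigma$ \emph{channels}. Their eigenvalues $\omega_j$ and weights $d_j$ are
\[
\begin{array}{c|ccc|ccc}
j&+&-&0&\multicolumn{3}{c}{\text{Rudolph case only}}\\\hline
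\omega_j&q&h&a^{-1}&v&-v&-1\\
d_j&d_{(2)}&d_{(1,1)}&1&d&d&2d_{[2;11]}
\end{array}
\]
The channels other than $\pm$ are called \emph{minor}. Their eigenvalues and weights have degree $0$, whereas $d_\pm\sim-bh$. Let $\pi_j$ be the projection onto channel $j$, and let $\mathcal U$ be the span of the $\pi_j$, which is also the span of the powers of $\sigma$. Note that $E=d\pi_0$.

\begin{lem}\label{lem:span}
Every tangle acts as an element of $\mathcal U$. In the Rudolph case, $T-\rho T$ is a linear combination of $1-E$ and $\sigma-\sigma^{-1}$ for all $T\in\mathcal U$.
\end{lem}

\begin{proof}
In the Kauffman case the skein space is spanned by $1,\sigma,E$, and there is nothing to prove.

In the Rudolph case we work over $\mathbb C[v^{\pm1},\delta^{\pm1}]$, with $z=(v^{-1}-v)/\delta$. A doubled tangle has four legs, each with an incoming and an outgoing end. The skein module with these ends is free, with one generator for each permutation of the legs. Applying the projection $V\otimes V^*\to(1)$ on every leg cuts out a direct summand $\mathcal E$, in which the coloured tangles lie. At $v=1$ crossing changes have no effect, and $\mathcal E$ has as a basis the nine permutations without fixed points.

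Let $C$ reverse all strands and add a half twist to each leg, all of the same handedness. A full twist of a leg acts on $\mathcal E$ as a scalar $v^{\pm2}$, and we compensate each half twist by the factor $v^{\mp1}$. Then $C^2=1$. Moreover $C$ fixes every coloured tangle, as one sees by turning each band over about its core.

The operators $C$ and $\rho$ have finite order, so their eigenspaces are direct summands whose ranks can be read off at $v=1$. There $C$ inverts permutations and fixes three of the nine, so its fixed space has rank six. This space contains $\mathcal U$, and hence equals $\mathcal U$ after extension of scalars. The first claim follows. At $v=1$ the operator $\rho$ is conjugation by a $4$-cycle, with orbits of sizes $1,1,1,2,4$. Its $(-1)$-eigenspace therefore has rank two, and is spanned by $1-E$ and $\sigma-\sigma^{-1}$. Since $\rho^2$ fixes all powers of $\sigma$, the element $T-\rho T$ lies in this eigenspace.
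\end{proof}

We may thus write $T=\sum_jt_j(T)\pi_j$, and
\begin{equation}\label{eq:closure}
t_j(ST)=t_j(S)t_j(T),\qquad \val T=\sum_jd_jt_j(T).
\end{equation}
The $t_j(T)$ are determined by the values $\val{T\sigma^n}$, $n\in\mathbb Z$. Hence they do not change when $T$ is rotated by a half turn about a coordinate axis. In particular $\val{\rho S\,\rho T}=\val{ST}$. For the same reason, the $t_j(\overline T)$ arise from the $t_j(T)$ by inverting $v$ and exchanging the channels $+$ and $-$.

\begin{lem}\label{lem:rot}
We have $t_j(\rho T)=\sum_kS_{jk}t_k(T)$, where
\[
S_{++}\sim a^{-1}h,\qquad S_{+-}\sim1,\qquad S_{-+}\sim1,\qquad S_{--}\sim ah.
\]
Moreover $S_{j\pm}=O(h)$ for minor $j$, and $S_{jk}=O(1)$ for minor $k$ and all $j$.
\end{lem}

\begin{proof}
Put $S_{jk}=t_j(\rho\pi_k)$. In the Kauffman case, expressing $\pi_k$ in the basis $1,\sigma,E$ and rotating gives $S_{j0}=1/d$, $S_{0k}=d_k/d$ and
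\begin{equation}\label{eq:SK}
S_{++}=\frac{h(1+ah)}{(a-h)(1-h^2)},\qquad S_{+-}=\frac{1+ah^3}{(1-ah)(1-h^2)}.
\end{equation}
Inverting $a$ in these gives $S_{--}$ and $S_{-+}$.

In the Rudolph case write $\rho\pi_k=\pi_k-\xi(1-E)-\eta(\sigma-\sigma^{-1})$. Multiply by $1-E$ or by $\sigma-\sigma^{-1}$ and close up. We have $\val1=\val{E^2}=d^2$, $\val E=d$ and $\val{\sigma^{\pm1}}=a^{\pm1}d$, and the Hopf link has the value $\val{\sigma^{\pm2}}=d(d+bx)$. Invariance of the pairing under $\rho$ gives
\begin{align*}
(d-1)\xi+(a-a^{-1})\eta&=\val{\pi_k(1-E)}/d,\\
(a-a^{-1})\xi+bx\,\eta&=(\omega_k-\omega_k^{-1})d_k/d.
\end{align*}
For minor $k$ both right sides are $O(1)$. Hence $\xi=O(1)$, $\eta=O(h)$ and $S_{jk}=O(1)$. For $k=+$ we have $d_+=s_{(2)}^2-s_{(1)}^2=-bh(1+(2-a)h+O(h^2))$, so that $d_+/d=bh(1+a^{-1}h+O(h^2))$. The solution is
\[
\xi=(1-a^{-1})h+O(h^2),\qquad \eta=h-h^2+O(h^3).
\]
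Thus $S_{++}=1-\xi-(q-h)\eta\sim a^{-1}h$ and $S_{-+}=-\xi+(q-h)\eta\sim1$, while $S_{j+}=O(h)$ for minor $j$. Mirror symmetry settles $k=-$.
\end{proof}

\section{Algebraic Links.}

Call a tangle $T$ \emph{regular} if each of $t_+(T)$ and $t_-(T)$ has the same leading term in both cases, with a nonzero coefficient in $\mathbb Z_{\ge0}[a^{\pm1}]$. Denote their degrees by $e_\pm(T)$ and put $M(T)=\max(e_+,e_-)$. For any tangle, let $e_*(T)$ be the largest degree of $t_j(T)$ over the minor channels of both cases. Products of regular tangles are regular, $e_\pm$ are additive, and $e_*$ is subadditive. A regular tangle is called \emph{stable} if
\[
e_*\le M-2,\qquad\text{or}\qquad e_+=e_-\ \text{ and }\ e_*\le M-1.
\]

\begin{lem}\label{lem:stable}
If $T$ is stable, then $\rho T$ is regular, with
\[
t_+(\rho T)\sim a^{-1}h\,t_+(T)+t_-(T),\qquad t_-(\rho T)\sim t_+(T)+ah\,t_-(T).
\]
One of $e_\pm(\rho T)$ equals $M(T)$, the other is $M(T)$ or $M(T)-1$, and $e_*(\rho T)\le M(T)-1$.
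\end{lem}

\begin{proof}
By positivity, the leading terms in the displayed sums cannot cancel. The sums therefore have degrees $\max(e_+-1,e_-)$ and $\max(e_+,e_--1)$. Both exceed $e_*$ by stability. Now apply Lemma~\ref{lem:rot}.
\end{proof}

For $n\ge2$ the tangles $\sigma^{\pm n}$ are stable. So the vertical twists $V_{\pm n}=\rho\sigma^{\pm n}$ satisfy
\begin{equation}\label{eq:V}
\begin{gathered}
(t_+,t_-)(V_n)\sim(a^{-1}q^{n-1},q^n),\qquad (t_+,t_-)(V_{-n})\sim(q^n,aq^{n-1}),\\
e_*(V_{\pm n})\le n-1.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take a rooted tree with an integer weight $n_w$ at each vertex $w$. Define $T_w=\sigma^{n_w}\prod\rho T_{w'}$, with the product over the children $w'$ of $w$. Up to mutation, the algebraic links are the closures of the tangles at the roots of such trees. As $\val{S\,\rho T}=\val{\rho S\;T}$, the polynomials do not depend on the choice of the root.

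We use induction on the number of vertices. A single vertex of weight $0$ or $\pm1$ gives a trivial link, for which both degrees are $0$. In a larger tree, a vertex of valence at most two and weight $0$ or $\pm1$ is removed by one of the standard moves (compare \cite{BS}).
\begin{itemize}
\item A leaf of weight $\pm1$ is absorbed by its neighbour, as $\rho\sigma^{\pm1}=\sigma^{\mp1}$.
\item A leaf of weight $0$ exhibits a connected sum. Rooting the tree at its neighbour, we get $\val{\sigma^nE\prod_j\rho T_j}=a^{-n}d\prod_j(\val{T_j}/d)$, and $\deg d=0$.
\item At a bivalent vertex of weight $0$, use $\rho^2=1$.
\item At a bivalent vertex of weight $\pm1$, use that $\rho(\sigma^{\pm1}\rho T)$ is isotopic to $\sigma^{\mp1}\rho(\sigma^{\mp1}T)$, up to framing and a half turn of $T$.
\end{itemize}
In each situation the induction hypothesis gives $\deg\{K\}=\deg L_K$.

So assume $|n_w|\ge2$ at all vertices of valence at most two, and choose a root of valence at most one. We claim that each $T_w$ is stable with $M\ge1$. This is clear if $w$ has no child. If $w$ has a single child $w'$, Lemma~\ref{lem:stable} gives $M(T_w)\ge M(T_{w'})+1$ and $e_*(T_w)\le M(T_{w'})-1$. Suppose $w$ has at least two children. Every factor $\rho T_{w'}$ has $e_++e_--2e_*\ge1$ and $e_++e_-\ge1$, and both quantities vanish for $\sigma^{n_w}$. Hence $T_w$ has $e_++e_--2e_*\ge2$, which implies stability, and it has $M\ge1$.

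The root has at most one child, so its tangle satisfies $e_*\le M-2$ and $M\ge2$. By \eqref{eq:closure} its closure has the polynomial $\val T\sim-bh(t_++t_-)$, of degree $M-1>0$ in both cases. This proves Conjecture~\ref{conj:G} for algebraic links.

The induction also shows that the degree is positive unless the link is reduced to trivial links by isotopies, mutations and decompositions of connected sums. Mutation preserves the double branched cover, which detects the unknot \cite{Wal}. So a nontrivial algebraic knot has positive degree, and \eqref{eq:clasp} applies.
\end{proof}

\section{An Explicit Counterexample.}

The preceding proof works because leading terms never cancel. We now produce a cancellation in the Kauffman case alone. Let $Z$ be the tangle obtained from the $3$-braid $(\sigma_2\sigma_1^2\sigma_2)^2\sigma_2$ by closing its third strand. Put
\begin{equation}\label{eq:K0}
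T_1=Z\,\overline Z\,V_3^2\,V_{-3}^2\,V_{-2},\qquad K_0=(T_1V_3)^N.
\end{equation}
This diagram of $K_0$ has $35$ crossings. Each factor except $V_{-2}$ consists of two arcs running from left to right, so $K_0$ is a knot.

It is convenient to use $Y=\sigma^4Z$, the partial closure of $\Delta^4\sigma_2$. We have $Z\overline Z=Y\overline Y$ in $\mathcal U$.

\begin{lem}\label{lem:Y}
We have $t_+(Y)\sim aq^{12}$, $t_-(Y)\sim a^{-2}f(a)q^2$ and $e_*(Y)\le7$, where
\[
f(a)=\begin{cases}a^{-1}-a&\text{in the Kauffman case,}\\ a+2+a^{-1}&\text{in the Rudolph case.}\end{cases}
\]
In the Kauffman case, more precisely,
\[
t_+(Y)=aq^{12}\bigl(1+O(h^2)\bigr),\qquad t_-(Y)=a^{-2}f(a)q^2\bigl(1+a^{-1}h+O(h^2)\bigr).
\]
\end{lem}

\begin{proof}
A cap on the first two strands undoes the full twists. So $(EY)^N$ is an unknot, and $t_0(Y)$ is a power of $a$.

For a channel $j\ne0$, let $p_j(X)=\prod_{k\ne0,j}(X-\omega_k)/(\omega_j-\omega_k)$. This polynomial has degree at most four in $X$. All its coefficients are $O(1)$, and that of $X^4$ is $O(h)$. Its constant term is $1+O(h)$ for $j=-$ and $O(h)$ otherwise. Computing $\val{Yp_j(\sigma)}$ in two ways gives
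\begin{equation}\label{eq:Y}
d_jt_j(Y)=\sum_\nu d_\nu\Theta_\nu^2\,\tau_{j\nu}+O(1),\qquad \tau_{j\nu}=\tr_\nu\bigl(p_j(\sigma_1)\sigma_2\bigr).
\end{equation}

The multiplicity $\mu_\nu$ of the eigenvalue $q$ of $\sigma_1$ on the space of $\nu$ is the multiplicity of $\nu$ in $(2)\otimes(1)$. In the Kauffman case this product is $(3)+(2,1)+(1)$, with $\Theta_\nu=q^6,-1,a^{-2}$. In the Rudolph case its constituents are
\[
\begin{array}{c|cccccc}
\nu&(3)&[3;21],[21;3]&(2)&(2,1)&[2;11],[11;2]&(1)\\\hline
\mu_\nu&1&1&2&1&1&1\\
\Theta_\nu&q^6&q^3&a^{-1}q^2&1&a^{-1}&a^{-2}
\end{array}
\]
These lists include every $\nu$ in $(1)^{\otimes3}$ for which $e=\deg\Theta_\nu$ is positive. The eigenvalue $h$ occurs only for the transposed colours, which have $e\le0$. The eigenvalue $\omega_0$ occurs only for $\nu=(1)$.

For $k=0,1,2,3,4$, the braid $\sigma_1^k\sigma_2$ is conjugate to
\[
\sigma_1,\qquad\sigma_1\sigma_2,\qquad\Delta,\qquad(\sigma_1\sigma_2)^2,\qquad\Delta^2\sigma_1^{-1},
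\]
respectively. The first has trace $\mu_\nu q+O(1)$. Since $(\sigma_1\sigma_2)^3=\Delta^2$, the next three traces have degrees at most $e/3$, $e/2$ and $2e/3$. The last has degree at most $e+1$, and at most $e$ if $e>0$. This yields three cases.
\begin{itemize}
\item If $e\le0$, then $\tau_{-\nu}=\mu_\nu q+O(1)$, and $\tau_{j\nu}=O(1)$ for $j\ne-$.
\item If $e\in\{2,3\}$, then $\tau_{-\nu}=0$, and $\tau_{j\nu}=O(q^2)$ for $j\ne-$. As $d_\nu=O(h)$, the term in \eqref{eq:Y} is $O(q^7)$.
\item For $\nu=(3)$ the space is one-dimensional and both generators act as $q$. So $\tau_{+\nu}=q$, and $\tau_{j\nu}=0$ for $j\ne+$.
\end{itemize}
It follows that $e_*(Y)\le7$ and $d_+t_+(Y)=d_{(3)}q^{13}+O(q^7)$. Also, $d_-t_-(Y)$ has the leading term $(1-a^{-4})q$ in the Kauffman case and $(-1+2a^{-2}-a^{-4})q$ in the Rudolph case. Together with \eqref{eq:dims}, this proves the first assertion.

In the Kauffman case, Wenzl's formula gives
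\[
d_{(3)}/d_+=ah+O(h^3),\qquad d_-=-bh\bigl(1-a^{-1}h+O(h^2)\bigr),
\]
as well as $d_{(2,1)}=1+O(h^2)$ and $d_{(1,1,1)}=O(h^2)$. The refined formula for $t_+$ follows at once. For $t_-$, close up $\pi_-(\Delta^4-a^{-4})\sigma_2$. The colour $(1)$ drops out, and the partial closure of $\sigma_2$ is $a$. Hence
\[
d_-\bigl(t_-(Y)-a^{-3}\bigr)=(1-a^{-4})\,d_{(2,1)}\tau_{-,(2,1)}+O(h).
\]
On the space of $(2,1)$ we have $\tr\sigma_2=q+h$ and $\tr\sigma_1\sigma_2=O(1)$, so $\tau_{-,(2,1)}=q+O(h)$. Thus $d_-t_-(Y)=(1-a^{-4})q+O(h)$, as required.
\end{proof}

From now on we write $R(T)=t_+(T)/t_-(T)$. This ratio is multiplicative, and $R(\overline T)$ is obtained from $1/R(T)$ by inverting $a$.

\begin{prop}\label{prop:G1}
The tangle $G_1=\rho T_1$ satisfies $\deg t_-(G_1)\le26$, $e_*(G_1)\le25$ and
\[
t_+(G_1)\sim\begin{cases}(a-a^{-1})(4a-3a^{-1})\,q^{24}&\text{in the Kauffman case,}\\ 2(a+2+a^{-1})\,q^{25}&\text{in the Rudolph case.}\end{cases}
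\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Y} and \eqref{eq:V},
\[
t_+(T_1)\sim af(a^{-1})q^{26},\qquad t_-(T_1)\sim f(a)q^{25},\qquad e_*(T_1)\le23.
\]
Lemma~\ref{lem:rot} gives the two bounds, and also
\[
t_+(G_1)=S_{++}t_+(T_1)+S_{+-}t_-(T_1)+O(q^{23}).
\]
The coefficient of $q^{25}$ is $f(a^{-1})+f(a)$. This settles the Rudolph case.

In the Kauffman case this coefficient vanishes. Define $\varepsilon(T)$ by writing $R(T)$ as its leading term times $1+\varepsilon(T)h+O(h^2)$. Then $\varepsilon$ is additive. Lemma~\ref{lem:Y}, \eqref{eq:SK} and mirror symmetry give
\[
\begin{array}{c|ccccc}
T&Y&\overline Y&V_3&V_{-3}&V_{\pm2}\\\hline
\varepsilon(T)&-a^{-1}&a&a&-a^{-1}&a-a^{-1}
\end{array}
\]
Therefore $R(T_1)=-aq\bigl(1+4(a-a^{-1})h+O(h^2)\bigr)$. By \eqref{eq:SK} we have $S_{++}/S_{+-}=a^{-1}h\bigl(1+a^{-1}h+O(h^2)\bigr)$. Hence
\[
1+R(T_1)S_{++}/S_{+-}\sim-(4a-3a^{-1})h.
\]
Multiplying by $S_{+-}t_-(T_1)\sim(a^{-1}-a)q^{25}$ completes the proof.
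\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We have $\val{T_1V_3}=\val{G_1\sigma^3}=d_+t_+(G_1)q^3+O(q^{25})$. By Proposition~\ref{prop:G1},
\[
L_{K_0}\sim-(a^2-a^{-2})(4a-3a^{-1})\,x^{26},\qquad \{K_0\}\sim-2(v^2-v^{-2})^2z^{54}.
\]
Now use \eqref{eq:clasp}.
\end{proof}

\section{Prime Knots with Arbitrary Difference of Degrees.}

For a cancellation in the Rudolph case alone, we exploit the opposite signs of $d_{(3,3)}$ in \eqref{eq:dims}. Put $\kappa=1$ in the Kauffman case and $\kappa=-1$ in the Rudolph case.

For a knot $J$, let $B(J)$ be the tangle formed by two parallel strands tied into $J$, with framing $0$. Then $t_+(B(J))=I_{(2)}(J)$ and $t_-(B(J))=I_{(1,1)}(J)$. The interchange formula introduces no sign here, since $B(J)$ has writhe $0$ and connects its ends as $1$ does.

\begin{lem}\label{lem:cable}
There are a knot $J$ and an integer $n$ such that $t_+(B(J))$ and $t_-(B(J))$ each have the same degree in both cases, and $R(B(J))\sim\kappa a^{19}q^{4n+3}$.
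\end{lem}

\begin{proof}
In \eqref{eq:RJ}, the colour $p\lambda=(p\lambda_1,p\lambda_2,\dots)$ is the highest weight and has coefficient $1$. Every partition occurring in a colour $\nu$ has at most $p|\lambda|$ boxes and a first row of length at most $p\lambda_1$. A $j$-th row of length $l$ contributes $l(l+1-2j)/2$ to the content. So $p\lambda$ is the only colour with maximal $\deg\theta_\nu$ if $\lambda$ is a single row, or if $\lambda=(3,3)$ and $p=2$. For $\lambda=(1,1)$ and $p=3$, the maximum is attained only at $(3,3)$ and $(3)$. The colour $(3)$ does not occur in the Kauffman case, by parity.

Let $H$ be the $(2,m)$-torus knot, with $m$ odd and large. By \eqref{eq:RJ} and \eqref{eq:dims},
\[
I_{(6)}(H)\sim\pm(q/a)^{6m-6},\qquad I_{(3,3)}(H)\sim\pm\, b\,a^{5-6m}q^{12m-12}.
\]
In the Rudolph case we likewise get $\deg I_{(3)}(H)=3m-3<12m-12$.

Fix $m$. For $s=1,2$, let $J_s$ be the $(3,n)$-cable of the connected sum of $s$ copies of $H$, where $n$ is prime to $3$. The invariants $I_\nu$ are multiplicative under connected sum. For large $n$, the colours with maximal $\deg\theta_\nu$ dominate \eqref{eq:RJ}. Among these, $(3)$ is dominated by $(3,3)$, because their dimensions have equal degree and $\deg I_{(3)}(H)<\deg I_{(3,3)}(H)$. In both cases
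\[
\theta_{(2)}=\theta_{(3,3)}^{1/3}=a^2q^2,\qquad\theta_{(1,1)}=a^2q^{-2},\qquad\theta_{(6)}^{1/3}=a^2q^{10},
\]
while $d_{(6)}/d_{(2)}\sim(a/q)^4$ and $d_{(3,3)}/d_{(1,1)}\sim\kappa/(aq)$. We obtain
\[
I_{(2)}(J_s)\sim(q/a)^{4n-4}I_{(6)}(H)^s,\qquad I_{(1,1)}(J_s)\sim\frac{\kappa}{aq}(q^2/a)^{4n}I_{(3,3)}(H)^s.
\]
The degrees agree in the two cases, and
\[
R(B(J_2))\sim\kappa\,b^{-2}a^7q^{9-4n-12m},\qquad R(B(\overline{J_1}))\sim\pm\,b\,a^6q^{4n+6m-3}.
\]
The knot $J=J_2\#\overline{J_1}\#\overline{J_1}$ has the required properties.
\end{proof}

Call a tangle \emph{straight} if it has no closed component and connects its ends as $1$ does. The tangle $G_1$ is straight. A straight tangle acts as the identity in the classical limit, so its eigenvalue $t_+$ is nonzero.

\begin{prop}\label{prop:G2}
There is a straight tangle $G_2$ for which $\deg t_+(G_2)$ is smaller in the Rudolph case than in the Kauffman case.
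\end{prop}

\begin{proof}
The tangle $U=V_3V_{-3}\,\rho(V_3V_{-2})$ is straight. By \eqref{eq:V} and Lemma~\ref{lem:stable}, it has $t_\pm(U)\sim q^9$ and $e_*(U)\le7$. With $J$ and $n$ as in Lemma~\ref{lem:cable}, put
\[
T_2=B(J)\,V_3^{17}\,V_2\,\sigma^{8-2n}\,U^u,\qquad G_2=\rho T_2.
\]
Then $G_2$ is straight, $R(T_2)\sim\kappa aq$, and $e=\deg t_-(T_2)$ is the same in both cases. Choose $u$ so large that $e_*(T_2)<e$. Lemma~\ref{lem:rot} gives
\[
t_+(G_2)=(\kappa+1)\,t_-(T_2)+O(q^{e-1}).
\]
This has degree $e$ for $\kappa=1$, and smaller degree for $\kappa=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
On passing from the Kauffman case to the Rudolph case, $\deg t_+(G_1)$ rises by $1$, and $\deg t_+(G_2)$ drops by some integer $g\ge1$. Choose $k_1,k_2\ge1$ with $k_1-gk_2=k$, and let
\[
K=(G_1^{k_1}G_2^{k_2}\sigma^l)^N
\]
with $l$ odd. This is a knot. For large $l$ the channel $+$ dominates \eqref{eq:closure}, and the polynomial of $K$ has degree
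\[
k_1\deg t_+(G_1)+k_2\deg t_+(G_2)+l-1.
\]
Hence $\deg\{K\}=\deg L_K+k$. These degrees are positive and grow with $l$. So \eqref{eq:clasp} applies, and we obtain infinitely many knots.

It remains to show that $K$ is prime. The double branched cover of a sum of tangles, or of its closure, is obtained by gluing the covers of the summands to the product of a planar surface with a circle. A summand $V_{\pm j}$ with $j\ge2$ contributes an exceptional fibre of multiplicity $j$, and a power of $\sigma$ contributes a regular fibre. If $T$ is $Z$, $\overline Z$ or $B(J)$, then $(ET)^N$ is an unknot. The cover of $T$ is therefore a knot exterior in $S^3$ whose meridian is glued to a fibre. If it were a solid torus, it would merely add a regular fibre.

Thus the cover of $K$ is a union, along tori, of exteriors of nontrivial knots and of Seifert spaces with boundary. Each of the latter has at least two exceptional fibres or at least two boundary tori. All pieces are irreducible with incompressible boundary, so their union is irreducible. A composite knot has a reducible double branched cover, by \cite{Wal}. Hence $K$ is prime.
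\end{proof}

\section{Conclusion.}

The question of Kidwell and Stoimenow has a negative answer, and parity is the only restriction on the difference of the two sides. On algebraic links the equality holds because the two polynomials obey the same subtraction-free recursion for leading terms. Outside this class, signs that Rudolph's congruence cannot see produce cancellations in one polynomial and not in the other.

We have not tried to minimize $K_0$. In view of the computations in \cite{KS}, the smallest counterexample has between $12$ and $35$ crossings. Our results do not decide whether the canonical genus of a Whitehead double equals the crossing number of its companion for non-alternating prime knots, the case of Tripp's conjecture left open in \cite{Car}.

\end{document}
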